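\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}

\begin{document}
\title[Stabilization of wave maps from $\Sph^2$ to $\Sph^k$]{Semi-global stabilization of the energy-critical wave maps equation from a sphere to a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stabilization of wave maps by localized damping has so far been known when the spatial domain is a circle. We treat the energy-critical case of maps from $\Sph^2$ to $\Sph^k$, with a damping that is positive on a closed hemisphere. Below the energy $4\pi$, and below $8\pi$ for maps of degree zero into $\Sph^2$, smooth solutions decay exponentially as long as they exist, and every finite-energy state generates a global weak solution with exponential decay. Both thresholds are sharp, and so is the hemisphere among spherical caps. At arbitrary energy, smooth solutions approach sums of harmonic spheres.
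\end{abstract}
\maketitle

\section{Introduction}

The stabilization theory of wave maps started with the work of Krieger and Xiang \cite{KX} and was developed by Coron, Krieger and Xiang \cite{CKX1,CKX2}. In these papers the spatial domain is a circle. Higher-dimensional spheres were left open in \cite{CKX1}. Here we study the two-dimensional sphere, for which the equation is energy-critical, and obtain:
\begin{itemize}
\item exponential decay under localized damping, uniformly below an explicit energy threshold;
\item approach to sums of harmonic spheres at every energy;
\item optimality of the thresholds, one of which comes from a Hopf invariant.
\end{itemize}

Let $\Sigma=(\Sph^2,g)$ be the oriented two-sphere with any smooth metric. Let $\Sph^k\subset\R^{k+1}$ be the unit sphere, $k\geq2$, and let $a\in C^\infty(\Sigma)$ be nonnegative. The \emph{damped wave maps equation} for $u:[0,T)\times\Sigma\to\Sph^k$ is
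\begin{equation}\label{eq:dwm}
u_{tt}-\Delta u+a(x)u_t=\big(|\nabla u|^2-|u_t|^2\big)u,\qquad (u,u_t)(0)=(u_0,v_0).
\end{equation}
A \emph{state} is a pair $(u,v)\in H^1\times L^2(\Sigma;\R^{k+1})$ with $|u|=1$ and $u\cdot v=0$. Its energy is
\[
E(u,v):=\frac12\int_\Sigma\big(|\nabla u|^2+|v|^2\big).
\]
Along smooth solutions, $E(t):=E(u(t),u_t(t))$ satisfies $E'=-\int_\Sigma a|u_t|^2$.

Our standing assumption on the damping is
\begin{itemize}
\item[($\mathcal H$)] there is a conformal vector field $X$ on $\Sigma$ with $\dv X>0$ on $\{a=0\}$.
\end{itemize}
On the round sphere, the divergences of conformal fields are the linear functions. There ($\mathcal H$) says exactly that \emph{$a$ is positive on some closed hemisphere}. For a metric of revolution $ds^2+R(s)^2d\theta^2$, the field $X=R\partial_s$ shows that it suffices to have $a>0$ wherever $R'\leq0$.

We recall the one-dimensional result.

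\begin{prop}[\cite{KX}]
For wave maps from $\Sph^1$ to $\Sph^k$ with a nonzero damping, the energy decays exponentially, uniformly on each energy sublevel set lying strictly below the energy of a great circle.
\end{prop}

Its proof exchanges the roles of time and space, and uses the embedding of $H^1$ into $L^\infty$. Neither tool is available on a surface. Moreover, two-dimensional wave maps can concentrate and blow up \cite{KST}. For scalar semilinear waves, stabilization is obtained from Strichartz estimates, microlocal propagation and unique continuation \cite{DLZ,Laurent,JL}. For wave maps at the regularity of the energy, we know of no unique continuation theorem that could play this role. Three questions arise.

\medskip
\noindent{\bf (Q1)} Does localized damping stabilize energy-critical wave maps, with a rate that depends only on an energy bound?

\noindent{\bf (Q2)} What replaces decay at large energy?

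\noindent{\bf (Q3)} What is the exact energy threshold?

\begin{defn}
For $\nu\in(0,1)$, let $\mathbf H_\nu$ be the set of states $(u,v)$ such that
\[
\text{\rm(a)}\ \ E(u,v)\leq4\pi(1-\nu),\qquad\text{or}\qquad
\text{\rm(b)}\ \ k=2,\ \deg u=0,\ E(u,v)\leq8\pi(1-\nu).
\]
\end{defn}

The first theorem answers (Q1). To our knowledge, it is the first result on stabilization of wave maps by localized damping in the energy-critical dimension. Weak solutions are defined in Section \ref{sec:pre}.

\begin{thm}[Semi-global stabilization]\label{thm:main}
Assume {\rm($\mathcal H$)} and let $\nu\in(0,1)$. There is $\gamma=\gamma(g,a,k,\nu)>0$ such that the following holds for every $(u_0,v_0)\in\mathbf H_\nu$.

(i) Every smooth solution of \eqref{eq:dwm} satisfies, on its whole interval of existence,
\begin{equation}\label{eq:decay}
E(t)\leq3e^{-\gamma t}E(u_0,v_0).
\end{equation}
Here one can take $\gamma=c\nu^3$ in case {\rm(a)} and $\gamma=c\nu^6$ in case {\rm(b)}, with $c=c(g,a,k)>0$.

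(ii) Equation \eqref{eq:dwm} has a global weak solution that satisfies \eqref{eq:decay} for almost every $t>0$.
\end{thm}

The second theorem answers (Q2). We write $\|\cdot\|$ for the $L^2(\Sigma)$ norm.

\begin{thm}[Approach to sums of harmonic spheres]\label{thm:bubble}
Assume {\rm($\mathcal H$)} and let $M,\eta>0$. There is $T>0$ such that, for every smooth solution of \eqref{eq:dwm} on $[0,T]$ with $E(0)\leq M$, there are $t\in[0,T]$ and harmonic maps $W_1,\dots,W_m:\Sigma\to\Sph^k$, $m\geq0$, with
\[
\|u_t(t)\|+\Big\|\nabla\Big(u(t)-\sum_jW_j\Big)\Big\|+\Big|E(t)-\sum_jE(W_j,0)\Big|\leq\eta .
\]
In particular, the energy of a global smooth solution converges to an integer multiple of $4\pi$.
\end{thm}

On the circle, the corresponding statement involves a single closed geodesic \cite{CKX1,CKX2}. For undamped wave maps on the plane, see \cite{ST,Grinis}. The last theorem answers (Q3).

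\begin{thm}[Sharpness]\label{thm:sharp}
(i) There is a stationary solution of energy $4\pi$. It is null-homotopic if $k\geq3$.

(ii) Assume {\rm($\mathcal H$)}, and let $k=2$ and $e>8\pi$. There is a smooth state of degree zero and energy less than $e$ whose solution either is not globally smooth or satisfies $E(t)\geq8\pi$ for all $t\geq0$.

(iii) Let $\Sigma$ be round and let $\{a>0\}$ be an open spherical cap. If {\rm($\mathcal H$)} fails, then for every $\nu$ there is no $\gamma>0$ for which Theorem \ref{thm:main} (i) holds.
\end{thm}

\begin{remark}
For the undamped equation on the plane, $4\pi$ and $8\pi$ are the thresholds for global regularity and scattering found by Sterbenz--Tataru \cite{ST} and Lawrie--Oh \cite{LO}. We do not use that theory. We also do not prove that smooth solutions of \eqref{eq:dwm} in $\mathbf H_\nu$ are global, nor that weak solutions are unique; this is why Theorem \ref{thm:main} has two parts. For regions other than caps, {\rm($\mathcal H$)} can be stronger than the geometric control condition of \cite{RT,BLR}. Stabilization under that condition alone is not addressed here.
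\end{remark}

Section \ref{sec:pre} contains the weak formulation, a sharp gap inequality and a viscous approximation. In Section \ref{sec:stab} we build a strict Lyapunov functional and prove Theorem \ref{thm:main}. Theorems \ref{thm:bubble} and \ref{thm:sharp} are proved in Sections \ref{sec:bubble} and \ref{sec:sharp}. Appendix \ref{sec:app} treats the viscous system.

\section{Some preliminary results}\label{sec:pre}

Unless stated otherwise, constants depend only on $g,a,k$. Integrals without a domain are over $\Sigma$, and $\|\cdot\|_p$ is the $L^p$ norm. We write $\partial_1,\partial_2$ for derivatives along an oriented orthonormal frame, and $\nabla^\perp=(\partial_2,-\partial_1)$. We often use the Ladyzhenskaya and Agmon inequalities
\[
\|f\|_4^2\lesssim\|f\|\,\|f\|_{H^1},\qquad \|f\|_\infty^2\lesssim\|f\|\,\|f\|_{H^2}.
\]

\subsection{The conservation law}
Equip $\Lambda:=\Lambda^2\R^{k+1}$ with the inner product
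\[
(p\wedge q)\cdot(r\wedge s)=(p\cdot r)(q\cdot s)-(p\cdot s)(q\cdot r).
\]
For $u:\Sigma\to\R^{k+1}$, put $J(u):=u\wedge\nabla u$. As in Shatah \cite{Shatah}, equation \eqref{eq:dwm} can be written as
\[
\partial_t(u\wedge u_t)+a\,u\wedge u_t=\dv J(u).
\]

\begin{defn}
A global weak solution of \eqref{eq:dwm} is a map $u:[0,\infty)\times\Sigma\to\Sph^k$ with $u_t,\nabla u\in L^\infty_tL^2_x$ and $u(0)=u_0$, such that for all $\varphi\in C_c^\infty([0,\infty)\times\Sigma;\Lambda)$,
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int\Big((u\wedge u_t)\cdot(\varphi_t-a\varphi)-J(u)\cdot\nabla\varphi\Big)dt+\int(u_0\wedge v_0)\cdot\varphi(0)=0 .
\end{equation}
\end{defn}

By density one may take $\varphi=u\wedge\psi$ with $\psi$ smooth. This shows that weak solutions satisfy \eqref{eq:dwm} in the sense of distributions.

Let $u:\Sigma\to\Sph^k$ be smooth. Then $|J(u)|=|\nabla u|$. Since $\Sigma$ has no nonzero harmonic one-form, there are unique $\alpha=\alpha(u)$ and $\beta=\beta(u)$, with values in $\Lambda$ and zero mean, such that
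\begin{equation}\label{eq:hodge}
J(u)=\nabla\alpha+\nabla^\perp\beta,\qquad \|\nabla u\|^2=\|\nabla\alpha\|^2+\|\nabla\beta\|^2 .
\end{equation}
Taking the curl gives
\begin{equation}\label{eq:beta}
-\Delta\beta=2\,\partial_1u\wedge\partial_2u .
\end{equation}
The map $u$ is harmonic if and only if $\alpha=0$.

\subsection{A sharp gap inequality}
The next lemma is a vector-valued Wente inequality \cite{Wente}. Sharp constants for scalar Jacobians were derived from isoperimetric inequalities by Topping \cite{Topping} and Ge \cite{Ge}. We use Almgren's theorem \cite{Almgren}: every compactly supported two-dimensional integral cycle of mass $A$ in a Euclidean space bounds an integral current of mass at most $A^{3/2}/(6\sqrt\pi)$.

\begin{lem}\label{lem:wente}
For smooth $u:\Sigma\to\R^{k+1}$ and $b:\Sigma\to\Lambda$,
\[
\Big|\int b\cdot(\partial_1u\wedge\partial_2u)\Big|\leq(32\pi)^{-1/2}\|\nabla b\|\,\|\nabla u\|^2 .
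\]
\end{lem}

\begin{proof}
On $\Lambda\times\R^{k+1}$, consider the constant form $\Omega=\sum_{i<j}db_{ij}\wedge dy_i\wedge dy_j$. Take three unit vectors $(b_l,y_l)$, with $|b_l|=\sin\theta_l$, $|y_l|=\cos\theta_l$ and $\theta_l\in[0,\pi/2]$. The value of $\Omega$ on them is the cyclic sum of $b_1\cdot(y_2\wedge y_3)$. Its modulus is therefore at most
\[
S=\sin\theta_1\cos\theta_2\cos\theta_3+\cos\theta_1\sin(\theta_2+\theta_3).
\]
Put $z=\cos^2\frac{\theta_2+\theta_3}2$, so that $\cos\theta_2\cos\theta_3\leq z$. By Cauchy--Schwarz, $S^2\leq z^2+4z(1-z)\leq4/3$. Hence $\Omega$ has comass at most $2/\sqrt3$.

Put $A=\|\nabla u\|^2$. The claim is trivial if $b$ or $u$ is constant, so by homogeneity in $b$ we may assume $\|\nabla b\|^2=A/2$. The image cycle of $(b,u)$ has mass at most $\frac12(\|\nabla b\|^2+\|\nabla u\|^2)=3A/4$. By Stokes' formula, the integral in the statement is the integral of $\Omega$ over any filling of this cycle. Almgren's theorem bounds it by
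\[
\frac2{\sqrt3}\cdot\frac{(3A/4)^{3/2}}{6\sqrt\pi}=\frac{A^{3/2}}{8\sqrt\pi}=(32\pi)^{-1/2}\|\nabla b\|\,A.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:gap}
Every smooth $(u,v)\in\mathbf H_\nu$ satisfies $\|\nabla\alpha(u)\|^2\geq\kappa\|\nabla u\|^2$. Here $\kappa=\nu$ in case {\rm(a)}, and $\kappa=c\nu^2$ in case {\rm(b)}, with $0<c\leq1$.
\end{prop}

\begin{proof}
Put $A=\|\nabla u\|^2$, $B=\|\nabla\beta\|^2$ and $\rho=\|\nabla\alpha\|$, so that $A=B+\rho^2$. By \eqref{eq:beta},
\begin{equation}\label{eq:B}
B=2\int\beta\cdot(\partial_1u\wedge\partial_2u).
\end{equation}

\noindent$\bullet$ {\bf Case (a).} Lemma \ref{lem:wente} and \eqref{eq:B} give $B\leq A^2/(8\pi)\leq(1-\nu)A$. Hence $\rho^2\geq\nu A$.

\noindent$\bullet$ {\bf Case (b).} Identify $\Lambda$ with $\R^3$ and $\wedge$ with the cross product. Put $V(U)=\int U\cdot(\partial_1U\times\partial_2U)$. Then $V(u)=4\pi\deg u=0$, and \eqref{eq:beta} gives $\int\nabla\beta\cdot\nabla u=2V(u)=0$. Thus $\|\nabla(u+\beta)\|^2\leq2A$. Since $A\leq16\pi(1-\nu)$, Lemma \ref{lem:wente} yields
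\begin{equation}\label{eq:Vup}
V(u+\beta)\leq(32\pi)^{-1/2}(2A)^{3/2}\leq2A\sqrt{1-\nu}.
\end{equation}

By \eqref{eq:hodge}, $\partial_1\beta=\partial_2\alpha-u\times\partial_2u$ and $\partial_2\beta=u\times\partial_1u-\partial_1\alpha$. Since $(u\times\partial_1u)\times(u\times\partial_2u)=\partial_1u\times\partial_2u$, it follows that
\[
\|\partial_1\beta\times\partial_2\beta-\partial_1u\times\partial_2u\|_1\lesssim\rho\sqrt A .
\]
Wente's $L^\infty$ estimate on closed surfaces \cite{Topping}, applied to \eqref{eq:beta}, gives $\|\beta\|_\infty\lesssim A\lesssim1$. Integrating by parts and using \eqref{eq:B}, we obtain
\begin{align*}
V(u+\beta)&=V(u)+3\int\beta\cdot(\partial_1u\times\partial_2u)+3\int u\cdot(\partial_1\beta\times\partial_2\beta)+V(\beta)\\
&=\tfrac32B+\tfrac12B+O(\rho\sqrt A)=2A+O(\rho\sqrt A).
\end{align*}
Comparison with \eqref{eq:Vup} gives $\rho\gtrsim\nu\sqrt A$.
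\end{proof}

In particular, we recover that nonconstant harmonic maps $\Sigma\to\Sph^k$ have energy at least $4\pi$.

\subsection{A viscous approximation}
Let $\tau=\Delta u+|\nabla u|^2u$ be the tension field. Let $D$ denote differentiation followed by projection onto $T_u\Sph^k$, and put $\Delta_D=\operatorname{tr}D^2$. For $\eps\in[0,1]$, consider the system
\begin{equation}\label{eq:visc}
u_t=v+\eps\tau,\qquad D_tv=\tau-av+\eps\Delta_Dv
\end{equation}
for a state $(u,v)$. When $\eps=0$, this is \eqref{eq:dwm}. Viscosity was used to construct weak wave maps by M\"uller and Struwe \cite{MS}. We put it in both equations, so that the dissipation controls the error terms in Section \ref{sec:stab}. With
\[
I:=\int a|v|^2,\qquad G:=\|\tau\|^2+\|Dv\|^2,
\]
smooth solutions satisfy
\begin{equation}\label{eq:energy}
E'=-I-\eps G .
\end{equation}
They also preserve the degree, so they remain in $\mathbf H_\nu$ if they start there. The following facts are proved in Appendix \ref{sec:app}.

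\begin{prop}\label{prop:visc}
(i) There is $C_\nu$ such that every smooth $(u,v)\in\mathbf H_\nu$ satisfies
\[
\mathcal R:=G+E+\|\nabla u\|_{H^1}^2+\|v\|_4^2\leq C_\nu(G+E).
\]
(ii) For $\eps\in(0,1]$ and smooth data in $\mathbf H_\nu$, system \eqref{eq:visc} has a global smooth solution.
\end{prop}

\section{Semi-global stabilization below the threshold}\label{sec:stab}

\subsection{The three-step strategy}
We perturb the energy by lower-order terms, in the tradition of \cite{HZ}.
\begin{itemize}
\item First, a conformal multiplier controls the kinetic energy on all of $\Sigma$ by the dissipation. The Dirichlet energy drops out of this identity, as in the Kazdan--Warner identity \cite{KW}. This is why no unique continuation is needed.
\item Second, we test the conservation law against a regularization of $\alpha(u)$. This controls $\|\nabla\alpha\|$ by the kinetic energy.
\item Third, Proposition \ref{prop:gap} turns control of $\nabla\alpha$ into control of $\nabla u$.
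\end{itemize}
The first two steps work at every energy and give the following statement.

\begin{prop}\label{prop:key}
Assume {\rm($\mathcal H$)} and let $M>0$. There are $C_1=C_1(M)\geq1$ and functionals $F_\delta$, $\delta\in(0,1]$, on smooth states of energy at most $M$, such that $|F_\delta|\leq C_1\delta^{-1/2}E$ and
\begin{equation}\label{eq:key}
F_\delta'\leq-\tfrac12\|\nabla\alpha\|^2-\|v\|^2+C_1\delta\|\nabla u\|^2+C_1\delta^{-2}I+\eps C_1\delta^{-1/2}\mathcal R
\end{equation}
along every smooth solution of \eqref{eq:visc} with $E(0)\leq M$.
\end{prop}

\subsection{A regularized potential}
Testing against $\alpha$ itself would require an $L^2$ bound on $\partial_t\alpha$. This derivative contains the term $\Delta^{-1}\dv(u_t\wedge\nabla u)$, where the energy bounds $u_t\wedge\nabla u$ only in $L^1$. The resulting estimate just misses $L^2$. We therefore discard the contribution of very high frequencies of $u$ to much lower frequencies of $\alpha$.

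Write $f^s:=e^{s\Delta}f$ for the linear heat flow. For smooth $u:\Sigma\to\Sph^k$ and $\delta\in(0,1]$, define
\begin{equation}\label{eq:zeta}
\zeta=\zeta_\delta(u):=-\int_0^\infty e^{s\Delta}\dv J(u^{\delta s})\,ds .
\end{equation}
The integrand has zero mean and decays exponentially in every $C^m$ norm. With $\delta=0$, the same formula gives $\alpha$.

\begin{lem}\label{lem:zeta}
For smooth $u:\Sigma\to\Sph^k$,
\begin{equation}\label{eq:z1}
\|\nabla(\zeta-\alpha)\|\lesssim\delta^{1/2}(1+\|\nabla u\|)\|\nabla u\| .
\end{equation}
If $u$ depends smoothly on $t$, then
\begin{equation}\label{eq:z2}
\|\partial_t\zeta\|\lesssim\delta^{-1/2}(1+\|\nabla u\|)\|u_t\| .
\end{equation}
\end{lem}

\begin{proof}
The maximum principle gives $|u^\sigma|\leq1$, and we have $\|\nabla u^\sigma\|\leq\|\nabla u\|$. Let $\varphi:\Sigma\to\Lambda$ be smooth, and put $L=(-\Delta)^{1/2}$.

\medskip
\noindent{\bf Step 1. Proof of \eqref{eq:z1}.} With $\psi=-\Delta\varphi$,
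\[
\int\nabla(\alpha-\zeta)\cdot\nabla\varphi=\int_0^\infty\!\!\int\big(J(u)-J(u^{\delta s})\big)\cdot\nabla\psi^s\,ds .
\]
Put $w_\sigma=u-u^\sigma$. Expanding both sides shows that
\[
J(u)-J(u^\sigma)=\nabla(u^\sigma\wedge w_\sigma)+w_\sigma\wedge\nabla(u+u^\sigma).
\]
We integrate the first term by parts and find
\begin{equation}\label{eq:dual}
\Big|\int\nabla(\alpha-\zeta)\cdot\nabla\varphi\Big|\leq\int_0^\infty\|w_{\delta s}\|\Big(\|L^2\psi^s\|+2\|\nabla u\|\,\|\nabla\psi^s\|_\infty\Big)ds .
\end{equation}
Expansion in eigenfunctions of $\Delta$ gives
\[
\int_0^\infty\|w_{\delta s}\|^2\frac{ds}{s^2}\lesssim\delta\|\nabla u\|^2,\qquad
\int_0^\infty s^m\|L^m\psi^s\|^2ds\lesssim\|\nabla\varphi\|^2\quad(m=1,2,3).
\]
By Agmon's inequality, $\|\nabla\psi^s\|_\infty^2\lesssim\|L\psi^s\|\,\|L^3\psi^s\|$. The cases $m=1,3$ then give
\[
\int_0^\infty s^2\|\nabla\psi^s\|_\infty^2\,ds\lesssim\|\nabla\varphi\|^2 .
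\]
Apply Cauchy--Schwarz in \eqref{eq:dual}, and take $\varphi=\alpha-\zeta$.

\medskip
\noindent{\bf Step 2. Proof of \eqref{eq:z2}.} Write $u_t=\bar z+z$, where $\bar z$ is the spatial mean. Then
\[
\partial_tJ(u^\sigma)=\bar z\wedge\nabla u^\sigma+z^\sigma\wedge\nabla u^\sigma+u^\sigma\wedge\nabla z^\sigma .
\]
For every $f$ we have $\int_0^\infty\|\nabla f^\sigma\|^2d\sigma\leq\frac12\|f\|^2$. Hence the first and third terms have norm $\lesssim\|u_t\|$ in $L^2(d\sigma\,dx)$. Ladyzhenskaya's inequality gives
\[
\|z^\sigma\|_4^4\lesssim\|z\|^2\|\nabla z^\sigma\|^2,\qquad
\|\nabla u^\sigma\|_4^4\lesssim\|\nabla u\|^2\|\Delta u^\sigma\|^2 .
\]
The integrals in $\sigma$ of these two quantities are $\lesssim\|z\|^4$ and $\lesssim\|\nabla u\|^4$, respectively. So the second term has norm $\lesssim\|\nabla u\|\,\|u_t\|$ in $L^2(d\sigma\,dx)$. Consequently,
\begin{align*}
\Big|\int\partial_t\zeta\cdot\varphi\Big|
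&\leq\Big(\int_0^\infty\|\partial_tJ(u^{\delta s})\|^2ds\Big)^{1/2}\Big(\int_0^\infty\|\nabla\varphi^s\|^2ds\Big)^{1/2}\\
&\lesssim\delta^{-1/2}(1+\|\nabla u\|)\|u_t\|\,\|\varphi\| .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
In this subsection, constants may also depend on $M$. By \eqref{eq:z1} and Poincar\'e's inequality, $\|\zeta\|_{H^1}\lesssim\|\nabla u\|\lesssim1$. Write $Xu$ for the derivative of $u$ along $X$, and define
\[
P:=\int v\cdot Xu,\qquad Q:=\int(u\wedge v)\cdot\zeta_\delta(u).
\]
Both are bounded in modulus by $CE$.

\medskip
\noindent{\bf Step 1. The conformal multiplier.} By ($\mathcal H$) and compactness, we may rescale $X$ so that $\frac12\dv X\geq1-Ca$ on $\Sigma$. Since $X$ is conformal, $\nabla_iX_j+\nabla_jX_i=(\dv X)g_{ij}$. Therefore
\[
\int\tau\cdot Xu=-\int\Big(\sum_{i,j}\nabla_iX_j\,\partial_iu\cdot\partial_ju-\tfrac12(\dv X)|\nabla u|^2\Big)=0 .
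\]
Using $D_t(Xu)=D_Xu_t$ and \eqref{eq:visc}, we obtain
\begin{align*}
P'={}&-\frac12\int(\dv X)|v|^2-\int av\cdot Xu\\
&-\eps\int Dv\cdot D(Xu)-\eps\int\big(D_Xv+(\dv X)v\big)\cdot\tau .
\end{align*}
Hence
\begin{equation}\label{eq:P}
P'\leq-\|v\|^2+CI+CI^{1/2}\|\nabla u\|+C\eps\mathcal R .
\end{equation}

\noindent{\bf Step 2. The conservation law.} System \eqref{eq:visc} gives
\begin{equation}\label{eq:noether}
\partial_t(u\wedge v)=\dv J(u)-a\,u\wedge v+\eps\Big(\tau\wedge v+\dv(u\wedge Dv)-\sum_i\partial_iu\wedge D_iv\Big).
\end{equation}
We pair this identity with $\zeta$. By \eqref{eq:hodge} and \eqref{eq:z1},
\[
\int\dv J\cdot\zeta=-\int\nabla\alpha\cdot\nabla\zeta\leq-\tfrac12\|\nabla\alpha\|^2+C\delta\|\nabla u\|^2 .
\]
The damping term contributes at most $CI^{1/2}\|\nabla u\|$. The viscous terms contribute at most
\[
\eps\big(\|\tau\|\|v\|_4+\|\nabla u\|_4\|Dv\|\big)\|\zeta\|_4+\eps\|Dv\|\|\nabla\zeta\|\leq C\eps\mathcal R .
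\]
Finally, \eqref{eq:z2} gives
\[
\Big|\int(u\wedge v)\cdot\partial_t\zeta\Big|\leq C\delta^{-1/2}\|v\|\big(\|v\|+\eps\|\tau\|\big).
\]
Altogether, for some constant $C_0$,
\begin{equation}\label{eq:Q}
Q'\leq-\tfrac12\|\nabla\alpha\|^2+C_0\delta^{-1/2}\|v\|^2+C\delta\|\nabla u\|^2+CI^{1/2}\|\nabla u\|+C\eps\delta^{-1/2}\mathcal R .
\end{equation}

\noindent{\bf Step 3. Conclusion.} Set $F_\delta:=Q+(C_0+1)\delta^{-1/2}P$. Inequality \eqref{eq:key} follows from \eqref{eq:P}, \eqref{eq:Q} and
\[
\delta^{-1/2}I^{1/2}\|\nabla u\|\leq\delta\|\nabla u\|^2+\delta^{-2}I .
\]
This proves Proposition \ref{prop:key}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
\noindent{\bf Step 1. Decay of smooth solutions.} Consider a smooth solution of \eqref{eq:visc} starting in $\mathbf H_\nu$. Take $M=8\pi$, let $\kappa$ be as in Proposition \ref{prop:gap}, and choose $\delta=\kappa/(4C_1)$. Put $C_2=C_1\delta^{-1/2}C_\nu$. Propositions \ref{prop:gap}, \ref{prop:visc} (i) and \ref{prop:key} give
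\[
F_\delta'\leq-\frac\kappa2E+C_1\delta^{-2}I+\eps C_2(G+E).
\]
Define $\mathcal L:=E+\mu F_\delta$, where
\[
\mu=\frac{\delta^2}{2C_1}\ \text{ if }\eps=0,\qquad
\mu=\min\Big\{\frac{\delta^2}{2C_1},\frac1{C_2}\Big\}\ \text{ if }0<\eps\leq\frac{\kappa}{4C_2}.
\]
In both cases $\frac12E\leq\mathcal L\leq\frac32E$. By \eqref{eq:energy},
\[
\mathcal L'\leq-\frac{\mu\kappa}4E\leq-\frac{\mu\kappa}6\mathcal L .
\]
Therefore
\begin{equation}\label{eq:unif}
E(t)\leq3e^{-\mu\kappa t/6}E(0).
\end{equation}
When $\eps=0$, the rate is a fixed multiple of $\kappa^3$, which proves (i). For small $\eps>0$, the rate does not depend on $\eps$.

\medskip
\noindent{\bf Step 2. Weak solutions.} Smooth maps are dense in $H^1(\Sigma;\Sph^k)$ \cite{SchU}. Approximate $u_0$ in this way, then smooth $v_0$ and project it onto the new tangent spaces. This gives smooth states converging to $(u_0,v_0)$ in $H^1\times L^2$. The degree is continuous on $H^1(\Sigma;\Sph^2)$, so these states eventually belong to $\mathbf H_{\nu/2}$.

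Let $(u_n,v_n)$ be the corresponding global solutions of \eqref{eq:visc}, with viscosities $\eps_n\to0$. By \eqref{eq:energy}, the functions $\nabla u_n$ and $v_n$ are bounded in $L^\infty_tL^2_x$, while $\eps_n\tau_n$ and $\eps_nDv_n$ tend to zero in $L^2_{t,x}$. By the Aubin--Lions lemma, along a subsequence,
\[
u_n\to u\ \text{ in }C_{\rm loc}([0,\infty);L^2),\qquad
(\nabla u_n,v_n)\overset{*}{\rightharpoonup}(\nabla u,u_t)\ \text{ in }L^\infty_tL^2_x .
\]
The viscous terms in \eqref{eq:noether} tend to zero against every test function. Each remaining term is the product of a strongly convergent factor and a weakly convergent one. Thus $u$ satisfies \eqref{eq:weak}.

Integrate \eqref{eq:unif} over an arbitrary time interval and use weak lower semicontinuity. This gives \eqref{eq:decay} for almost every $t$, with the rate obtained in Step 1 for $\nu/2$.\qed

\section{Approach to harmonic spheres at arbitrary energy}\label{sec:bubble}

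We need a description of sequences with $\nabla\alpha\to0$. Its proof follows the extraction method of Brezis and Coron for $H$-systems \cite{BC}.

\begin{prop}\label{prop:PS}
Let $u_n:\Sigma\to\Sph^k$ be smooth, with $\|\nabla u_n\|$ bounded and $\|\nabla\alpha(u_n)\|\to0$. Along a subsequence, there are harmonic maps $W_1,\dots,W_m$, $m\geq0$, and M\"obius transformations $\Psi_{j,n}$ such that
\[
\Big\|\nabla\Big(u_n-\sum_jW_j\circ\Psi_{j,n}^{-1}\Big)\Big\|\to0,\qquad
\|\nabla u_n\|^2\to\sum_j\|\nabla W_j\|^2 .
\]
\end{prop}

\begin{proof}
The statement is conformally invariant, so we may assume that $\Sigma$ is round. Let $\dot H^1$ be $H^1$ modulo constants. The M\"obius group acts unitarily on this space. If $\Psi_n\to\infty$ in the group, then $f\circ\Psi_n\rightharpoonup0$ in $\dot H^1$ for every $f$. Indeed, along subsequences, $\Psi_n$ tends to a constant outside one point.

\medskip
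\noindent{\bf Step 1. An estimate for test functions.} Let $u:\Sigma\to\Sph^k$ and $R:\Sigma\to\R^{k+1}$ be smooth. Then $\nabla u\cdot\nabla R=J(u)\cdot(u\wedge\nabla R)$. Insert \eqref{eq:hodge}. After integration by parts, the terms containing $\beta$ are components of $R$ integrated against Jacobians of components of $\beta$ and $u$. The Hardy space estimate for Jacobians \cite{CLMS}, together with duality, gives
\begin{equation}\label{eq:bmo}
\Big|\int\nabla u\cdot\nabla R\Big|\leq\|\nabla\alpha(u)\|\,\|\nabla R\|+C\|R\|_{\rm BMO}\|\nabla u\|^2 .
\end{equation}

\noindent{\bf Step 2. Profiles.} Let $W$ be a weak $H^1$ limit of $u_n\circ\Psi_n$, where the $\Psi_n$ are M\"obius transformations. Then $|W|=1$ and $\dv J(W)=0$. Thus $W$ is weakly harmonic, and it is smooth by H\'elein's theorem \cite{Helein}. If it is nonconstant, its energy is at least $4\pi$.

Suppose that we have found nonconstant limits $u_n\circ\Psi_{j,n}\rightharpoonup W_j$ for $1\leq j\leq m$, with $\Psi_{i,n}^{-1}\Psi_{j,n}\to\infty$ whenever $i\neq j$. We start with $m=0$. Put
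\[
R_n=u_n-\sum_jW_j\circ\Psi_{j,n}^{-1}.
\]
Then $R_n\circ\Psi_{j,n}\rightharpoonup0$ in $\dot H^1$ for each $j$. Consequently,
\begin{equation}\label{eq:pyth}
\|\nabla u_n\|^2=\sum_j\|\nabla W_j\|^2+\|\nabla R_n\|^2+o(1),\qquad
\int\nabla u_n\cdot\nabla R_n=\|\nabla R_n\|^2+o(1).
\end{equation}
If $\|\nabla R_n\|\to0$, the proof is complete.

Otherwise, \eqref{eq:bmo} and \eqref{eq:pyth} give a subsequence and caps $B_n$ on which the mean oscillation of $R_n$ is bounded below. If $B_n$ is larger than a hemisphere, let $\Psi_n$ be the identity. If not, let $\Psi_n$ be the rotated dilation that maps a fixed hemisphere onto $B_n$. On that hemisphere, its Jacobian is uniformly comparable to a constant. In either case, the $L^1$ distance from $R_n\circ\Psi_n$ to the constants is bounded below.

By Rellich's theorem, a subsequence of $R_n\circ\Psi_n$ has a nonzero weak limit in $\dot H^1$. Since $R_n\circ\Psi_{j,n}\rightharpoonup0$, this forces $\Psi_{j,n}^{-1}\Psi_n\to\infty$ for every $j$. Hence $u_n\circ\Psi_n$ has the same weak limit in $\dot H^1$, and we obtain a new nonconstant profile $W_{m+1}$. By \eqref{eq:pyth}, the procedure stops after finitely many steps.
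\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bubble}]
Let $T\geq1$. Integrate \eqref{eq:key} over $[0,T]$ with $\eps=0$ and $\delta=T^{-1/3}$. Since $\int_0^TI\,dt\leq M$,
\[
\frac1T\int_0^T\Big(\tfrac12\|\nabla\alpha\|^2+\|u_t\|^2\Big)dt\leq C(M)\Big(\delta+\frac{\delta^{-2}}T\Big)=2C(M)T^{-1/3}.
\]
Suppose that the first assertion fails for some $M$ and $\eta$. Then there are solutions $u_n$ violating it on intervals $[0,T_n]$ with $T_n\to\infty$. The last estimate gives times $t_n\in[0,T_n]$ at which $\|\partial_tu_n\|+\|\nabla\alpha(u_n)\|\to0$. The maps $W_j\circ\Psi_{j,n}^{-1}$ of Proposition \ref{prop:PS} are harmonic and have the same energies as the $W_j$. This is a contradiction.

The energy of a harmonic map from $\Sph^2$ to $\Sph^k$ is an integer multiple of $4\pi$, by the work of Calabi and Barbosa \cite{Calabi,Barbosa}. For a global smooth solution, apply the first assertion on time intervals that start arbitrarily late. As $E(t)$ is nonincreasing and $\eta$ is arbitrary, its limit is such a multiple.
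\end{proof}

\section{Obstructions to stabilization}\label{sec:sharp}

\subsection{Topology and the $8\pi$ threshold}
On the circle, Coron, Krieger and Xiang \cite{CKX1} obstruct uniform stabilization with a family of states that has nonzero degree. We use the same scheme, with the Hopf invariant in place of the degree.

\begin{prop}\label{prop:hopf}
There is $\eta_0>0$ with the following property. For every $e>8\pi$, there is a smooth loop $(U_\theta)_{\theta\in\Sph^1}$ of maps $\Sigma\to\Sph^2$, of degree zero and energy less than $e$, that cannot be deformed in $C^1(\Sigma;\Sph^2)$ into a loop of maps of energy at most $\eta_0$.
\end{prop}

\begin{proof}
We may again assume that $\Sigma$ is round.

\medskip
\noindent{\bf Step 1. Loops of small energy are trivial.} Let $u$ be sphere-valued. By Poincar\'e's inequality, its average over any cap has modulus at least $1-C\|\nabla u\|$. If the energy is at most $\eta_0$, with $\eta_0$ small, we can therefore normalize the average of $u$ over the cap $B_r(x)$. As $r$ increases from $0$ to $\pi$, this deforms $u$ into a constant map, continuously in $u$. Since $\Sph^2$ is simply connected, a loop of such maps defines a null-homotopic map $\Sph^1\times\Sigma\to\Sph^2$.

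\medskip
\noindent{\bf Step 2. A loop with two bubbles.} Choose two disjoint discs in $\Sigma$, each with an oriented conformal coordinate $z$ centered at zero. Let $\chi$ be a cutoff supported in the disc and equal to $1$ near $z=0$. Write
\[
\Pi(w)=\frac{(2w,\,1-|w|^2)}{1+|w|^2}\in\Sph^2\subset\mathbb C\times\R .
\]
Let $U_\theta$ equal $\Pi(e^{i\theta}\lambda\chi/z)$ on the first disc, $\Pi(\lambda\chi/\bar z)$ on the second, and the north pole elsewhere. The two discs contribute degrees $1$ and $-1$. Each carries energy at most $4\pi+O(\lambda^2)$. For small $\lambda>0$, the total energy is less than $e$.

Let $\omega$ be the area form of $\Sph^2$, and regard the loop as a map $U:\Sph^1\times\Sigma\to\Sph^2$. Since the degree is zero, $U^*\omega=d\xi$ for a one-form $\xi$. Whitehead's integral $\int\xi\wedge d\xi$ \cite{Whitehead} does not depend on the choice of $\xi$, and it vanishes for null-homotopic maps.

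Let $f$ be the third component of $U_0$ minus $1$ on the first disc, extended by zero. Write $U_0^*\omega=d\xi_0$ on $\Sigma$. The contraction of $\omega$ with the generator of rotations about the third axis is $dy_3$. Hence $U^*\omega=d\xi_0+d\theta\wedge df$, and we may take $\xi=\xi_0-f\,d\theta$. It follows that
\[
\int_{\Sph^1\times\Sigma}\xi\wedge d\xi=-4\pi\int_\Sigma f\,U_0^*\omega=-4\pi\int_{\Sph^2}(y_3-1)\,\omega=16\pi^2 .
\]
Thus $U$ is not null-homotopic, and Step 1 concludes the proof.
\end{proof}

The proposition does not involve the equation. It rules out uniform stabilization of the degree-zero states with energy less than $e$ by any feedback whose closed-loop flow is continuous in $C^1$.

\subsection{Proof of Theorem \ref{thm:sharp}}
(i) A conformal diffeomorphism from $\Sigma$ onto an equatorial two-sphere is harmonic and has energy $4\pi$. It is null-homotopic in $\Sph^k$ for $k\geq3$.

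(ii) Suppose that, for each $\theta$, the solution with data $(U_\theta,0)$ is globally smooth and has energy less than $8\pi$ at some time. By Theorem \ref{thm:main}, its energy tends to zero. Smooth solutions depend continuously on their data in $H^3\times H^2$, by the classical local theory. The energy is nonincreasing and $\Sph^1$ is compact. Hence there is a single time at which all these solutions have energy less than $\eta_0$. The flow then gives a deformation forbidden by Proposition \ref{prop:hopf}.

(iii) If ($\mathcal H$) fails, the cap has radius at most $\pi/2$. So $a$ vanishes on a great circle, say $\{x_3=0\}$. The map $u=(\cos\varphi,\sin\varphi,0,\dots,0)$ solves \eqref{eq:dwm} whenever $\varphi_{tt}-\Delta\varphi+a\varphi_t=0$, and it has the same energy as $\varphi$.

The $L^2$-normalized multiples $Y_n$ of $\operatorname{Re}(x_1+ix_2)^n$ concentrate on that circle, so $\|aY_n\|\to0$. By Duhamel's formula, the damped and undamped linear solutions with data $(0,Y_n)$ differ by $o(1)$ in energy norm on each bounded time interval. Thus $E(t)/E(0)\to1$ for every fixed $t$. Multiplying $\varphi$ by a small constant places the data in $\mathbf H_\nu$, and \eqref{eq:decay} fails for every $\gamma>0$.\qed

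\appendix
\section{Proof of Proposition \ref{prop:visc}}\label{sec:app}

\subsection{The elliptic estimate}
Kato's inequality $|\nabla|v||\leq|Dv|$ and Ladyzhenskaya's inequality give
\begin{equation}\label{eq:v4}
\|v\|_4^2\lesssim\|v\|\big(\|v\|+\|Dv\|\big).
\end{equation}
It remains to estimate $\nabla^2u$. By Struwe \cite[Lemma 3.1]{Struwe}, for $r$ less than a fixed $r_0$,
\[
\|\nabla u\|_4^4\lesssim\Big(\sup_x\int_{B_r(x)}|\nabla u|^2\Big)\Big(\|\nabla^2u\|^2+r^{-2}\|\nabla u\|^2\Big).
\]
Also, $|\Delta u|^2=|\tau|^2+|\nabla u|^4$ and $\|\nabla^2u\|^2\leq\|\Delta u\|^2+C\|\nabla u\|^2$. Fix a small $\eta_1>0$. Let $r(u)$ be the largest $r\leq r_0$ for which the supremum above is at most $\eta_1$. Absorbing the term $\|\nabla^2u\|^2$, we get
\begin{equation}\label{eq:H2}
\|\nabla^2u\|^2\lesssim\|\tau\|^2+r(u)^{-2}\|\nabla u\|^2 .
\end{equation}
Since $\|\nabla u\|^2\leq16\pi$, part (i) follows if $r(u)^{-1}\leq C_\nu(1+\|\tau\|)$ on $\mathbf H_\nu$.

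Suppose instead that $r_n(1+\|\tau_n\|)\to0$ along a sequence of states $(u_n,v_n)\in\mathbf H_\nu$, where $r_n=r(u_n)$. Choose $x_n$ with $\int_{B_{r_n}(x_n)}|\nabla u_n|^2=\eta_1$. By \eqref{eq:H2}, the maps $y\mapsto u_n(\exp_{x_n}(r_ny))$ are bounded in $H^2_{\rm loc}(\R^2)$. Their tension fields tend to zero in $L^2_{\rm loc}$. A subsequence therefore converges in $H^1_{\rm loc}$ to a nonconstant harmonic map $W$ of finite energy. By \cite{SaU}, $W$ extends to a harmonic sphere, so its energy is at least $4\pi$. This is impossible in case (a).

In case (b), $W$ is holomorphic or antiholomorphic, so $|\int W^*\omega|\geq4\pi$. Since $\int u_n^*\omega=0$, the integrals of $u_n^*\omega$ over $B_{Rr_n}(x_n)$ and over its complement are opposite. Both have modulus at least $4\pi-o(1)$, as $n\to\infty$ and then $R\to\infty$. The pointwise bound $|u_n^*\omega|\leq\frac12|\nabla u_n|^2$ gives $\liminf E(u_n,0)\geq8\pi$. This is again impossible, and (i) is proved.

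\subsection{Global existence}
Fix $\eps>0$. Constants may now depend on $\eps$. Under the constraints $|u|=1$ and $u\cdot v=0$, system \eqref{eq:visc} reads
\begin{align*}
u_t-\eps\Delta u&=v+\eps|\nabla u|^2u,\\
v_t-\eps\Delta v&=\Delta u+(|\nabla u|^2-|v|^2)u-av+2\eps(\nabla u\cdot\nabla v)u+\eps\sum_i(v\cdot\partial_iu)\partial_iu .
\end{align*}
The two terms of the form $\eps(v\cdot\Delta u)u$, which come from $D_tv$ and $\eps\Delta_Dv$, have cancelled.

On $H^{m+1}\times H^m$ with $m\geq2$, the right-hand side loses only one derivative. The usual contraction argument for the heat semigroup gives a local smooth solution. The functions $p=|u|^2-1$ and $q=u\cdot v$ solve
\begin{align*}
p_t-\eps\Delta p&=2\eps|\nabla u|^2p+2q,\\
q_t-\eps\Delta q&=\tfrac12\Delta p+(\eps|\nabla u|^2-a)q+\big(|\nabla u|^2-|v|^2+2\eps\nabla u\cdot\nabla v\big)p
+\tfrac\eps2\sum_i(v\cdot\partial_iu)\partial_ip .
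\end{align*}
This linear system has zero initial data, so $p=q=0$. The solution thus satisfies \eqref{eq:visc} and stays in $\mathbf H_\nu$.

Suppose that it exists on $[0,T)$ with $T<\infty$, and put $Z=(\nabla u,v)$. By \eqref{eq:energy}, we have $\int_0^TG\,dt\leq E(0)/\eps$. Part (i), \eqref{eq:v4} and Ladyzhenskaya's inequality then give $Z\in L^4((0,T)\times\Sigma)$. The equations imply
\begin{equation}\label{eq:Z}
|Z_t-\eps\Delta Z|\lesssim(1+|Z|)|\nabla Z|+1+|Z|^3,
\end{equation}
where $\Delta$ acts on $\nabla u$ as the connection Laplacian. Test against $\Delta Z$, and use
\[
\|\nabla Z\|_4^2\lesssim\|Z\|_{H^1}\|Z\|_{H^2},\qquad \|Z\|_6^6\lesssim\|Z\|_4^4\|Z\|_{H^1}^2 .
\]
Young's inequality yields
\[
\frac d{dt}\|\nabla Z\|^2+\frac\eps2\|\Delta Z\|^2\lesssim\big(1+\|Z\|_4^4\big)\big(1+\|\nabla Z\|^2\big).
\]
By Gronwall's lemma, $Z\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. The right-hand side of \eqref{eq:Z} therefore belongs to $L^3_{t,x}$. Parabolic $L^p$ regularity gives $Z\in L^\infty_{t,x}$ and $\nabla Z\in L^{12}_{t,x}$, and then H\"older continuity of $\nabla Z$. Schauder estimates bound all derivatives up to time $T$. The solution extends beyond $T$, which proves (ii).\qed

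\end{document}
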